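\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\renewcommand\th{\vartheta}
\newcommand\ph{\varphi}
\newcommand\ii{\mathrm{i}}
\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\LL{\mathsf{L}}
\newcommand\g{\mathbf{g}}
\newcommand\vev[1]{\langle #1\rangle}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\Res}{Res}
\title[Correlation functions of the eight-vertex model at $\eta=\pi/3$]{Correlation functions of the eight-vertex model on its combinatorial line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We consider the periodic XYZ spin chain of odd length $L$ at $\eta=\pi/3$. We prove that every ground state correlation function is a polynomial in the three magnetizations, whose coefficients are rational functions of $L$ and of the anisotropy. The magnetizations are ratios of explicit determinants and solve the Painlev\'e VI equation in its Euler top form. These results follow from a factorization of the correlation functions of the inhomogeneous eight-vertex model into one-point functions.
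\end{abstract}
\maketitle

\section{Introduction}
This article is concerned with the {\em finite size correlation functions}\/ of the eight-vertex model and of the XYZ chain \cite{Baxter} on the line $\eta=\pi/3$. In odd size, the ground state on this line has many special properties \cite{RS}, and is related to the Painlev\'e VI equation \cite{BM}.

Zinn-Justin \cite{ZJ} computed its squared norm, assuming a conjecture on the inhomogeneous eigenvector, and proposed correlation functions as a next step. Brasseur and Hagendorf \cite{BH} derived further sum rules from the same conjecture. Hagendorf and Rosengren \cite{HR} obtained the nearest neighbour correlations under an assumption on the $Q$-operator. They listed the other correlation functions, starting with the one-point functions, as an open problem. More is known at the six-vertex point $\Delta=-1/2$: see \cite{Strog} for nearest neighbours, \cite{Cantini} for the emptiness formation probability, and \cite{NCC,BCV} for formulae on up to six sites inferred from exact data.

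Here we treat all local operators, in all odd sizes, along the whole line. The proofs do not depend on any conjecture. In this section we state the results and set up the notation.

\subsection{The chain and its correlation functions}
Let $L=2n+1$ and $V=\CC^2$. Write $\sigma^1,\sigma^2,\sigma^3$ for the Pauli matrices and $\sigma^0=1$. The Hamiltonian acts on $V^{\otimes L}$, with periodic boundary conditions:
\[
H=-\frac12\sum_{i=1}^L\sum_{a=1}^3J_a\,\sigma^a_i\sigma^a_{i+1},
\qquad
(J_1,J_2,J_3)=\Big(1+\zeta,\ 1-\zeta,\ \frac{\zeta^2-1}2\Big),\qquad 0<\zeta<1 .
\]
Up to scale and permutation of the axes, this covers the line $J_1J_2+J_2J_3+J_3J_1=0$, $J_1+J_2+J_3>0$, with the XXZ and Ising points as endpoints. We use the following theorem of Hagendorf and Li\'enardy \cite{HL}: the lowest eigenvalue of $H$ is $-\frac L2(J_1+J_2+J_3)$, and its eigenspace has dimension two. Let $\Pi$ be the orthogonal projector onto it.

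The operators $\Sigma^0=1$ and $\Sigma^a=(-1)^n\prod_i\sigma_i^a$ ($a\ne0$) commute with $H$ and multiply like Pauli matrices. Define the group law $\oplus$ on $\{0,1,2,3\}$ by $\sigma^a\sigma^b\propto\sigma^{a\oplus b}$. The {\em charge}\/ of $O=\sigma_1^{a_1}\cdots\sigma_k^{a_k}$ is $a=a_1\oplus\cdots\oplus a_k$. By symmetry, there is a number $\vev O$ such that
\[
\Pi\,O\,\Pi=\vev O\,\Sigma^a\,\Pi .
\]
It is the expectation value of $O$ in a ground state with $\Sigma^a=1$. These numbers give all matrix elements of local operators between ground states. For fixed $L$ they belong to $\QQ(\zeta)$, since they are real and the entries of $\Pi$ belong to $\QQ(\zeta)$. The simplest ones are the {\em magnetizations}
\[
m_a=\vev{\sigma_1^a},\qquad a=1,2,3 .
\]

\subsection{Results}
\begin{theorem}\label{main}
For every $O=\sigma_1^{a_1}\cdots\sigma_k^{a_k}$ there is a polynomial $P_O$ in four variables, with coefficients in $\QQ(\zeta)$, such that for all odd $L\ge k$,
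\[
\vev O=\frac{P_O(L,m_1,m_2,m_3)}{\prod_{1\le r<k/2}(L^2-4r^2)^{k-2r}}
\]
as rational functions of $\zeta$.
\end{theorem}

When $a,b,c$ appear together they denote a cyclic permutation of $1,2,3$. Put $\kappa_a=J_a^2/(J_a^2+2J_bJ_c)$, that is,
\[
\kappa_1=\frac{1+\zeta}{\zeta(3-\zeta)},\qquad
\kappa_2=-\frac{1-\zeta}{\zeta(3+\zeta)},\qquad
\kappa_3=\frac{1-\zeta^2}{9-\zeta^2}.
\]
Let $\partial$ be the derivation on polynomials in three independent variables $J_1,J_2,J_3$ defined by $\partial J_a=J_bJ_c$.

\begin{theorem}\label{mag}
The magnetizations are given by
\begin{equation}\label{det}
m_a=\frac{\det_{0\le i,j\le n}\big(\partial^{\,2i+\max(2j-1,0)}J_a\big)}
{J_a\,\det_{1\le i,j\le n}\big(\partial^{\,2i+2j-2}(J_a^2)\big)} .
\end{equation}
They satisfy
\begin{equation}\label{top}
\sum_{a=1}^3\kappa_am_a^2=1,\qquad
\frac{dm_a}{d\zeta}=\frac1{2\kappa_a}\frac{d\kappa_a}{d\zeta}\,\big(L\,m_bm_c-m_a\big).
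\end{equation}
\end{theorem}

Set $t=\frac{(1+\zeta)(3-\zeta)^3}{(1-\zeta)(3+\zeta)^3}$ and $\Omega_a=\frac{\ii L}2\sqrt{\kappa_a}\,m_a$. With suitable signs of the square roots, \eqref{top} becomes
\[
\frac{d\Omega_1}{dt}=\frac{\Omega_2\Omega_3}{t(t-1)},\qquad
\frac{d\Omega_2}{dt}=-\frac{\Omega_3\Omega_1}{t-1},\qquad
\frac{d\Omega_3}{dt}=\frac{\Omega_1\Omega_2}{t},\qquad
\sum_a\Omega_a^2=-\frac{L^2}4 .
\]
This is the Euler top form of Painlev\'e VI \cite{Dub}. Thus a single solution of that equation governs all correlation functions of the chain.

Here are two instances of Theorem~\ref{main}. Let $E_1=J_1+J_2+J_3$, $E_3=J_1J_2J_3$ and
\[
f=\frac12\sum_{a=1}^3\frac{m_b^2-m_c^2}{J_b-J_c},\qquad
v=\sum_{a=1}^3\kappa_b\kappa_c\,(J_b-J_c)^2(E_1+3J_a)^2\,m_b^2m_c^2 .
\]
Then, for all odd $L\ge3$,
\begin{align}
\vev{\sigma_1^a\sigma_2^a}&=1-(J_b+J_c)f,\label{nn}\\
\vev{\sigma_1^a\sigma_3^a}&=\vev{\sigma_1^a\sigma_2^a}
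+\frac1{4J_a}\Big(2E_1-2E_1^2f+3E_3f^2-\frac{3v}{E_3(L^2-4)}\Big).\label{nnn}
\end{align}

Theorem~\ref{main} should be compared with the factorization discovered by Boos, Jimbo, Miwa, Smirnov and Takeyama; see \cite{JMS} for the XXZ chain and \cite{BJMST} for a conjecture on the infinite XYZ chain. There, correlation functions are polynomials in the Taylor coefficients of a few functions, and more of these coefficients enter as $k$ grows. Here the same three numbers suffice for every $k$. The powers of $L^2-4r^2$ in Theorem~\ref{main} are those guessed at $\zeta=0$ in \cite{NCC}.

The inhomogeneous eigenvector is constructed in section~\ref{sec:psi}. In section~\ref{sec:inh} we show that its correlation functions obey a recurrence relation whose general solution is a sum of Pfaffians, and we express these Pfaffians through one-point functions (Theorem~\ref{fact}). The homogeneous limit is taken in section~\ref{sec:hom}. The appendix contains consequences for $L\to\infty$ and $\zeta\to1$.

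\subsection{The $R$-matrix and transfer matrices}
Let $p=e^{\ii\pi\tau}\in(0,1)$, $\Lambda=\pi\ZZ+\pi\tau\ZZ$ and $\gamma=2\eta=2\pi/3$. The sign $\equiv$ means equality modulo $\Lambda$. All theta functions have nome $p$, and $\th=\th_1$. Define
\[
S_0(u)=\frac{\th'(u)}{\th(u)},\qquad
S_a(u)=\frac{\th'(0)\,\th_{5-a}(u)}{\th_{5-a}(0)\,\th(u)},\qquad s_a=S_a(\gamma)\qquad(a=1,2,3).
\]
These four functions are odd and $2\pi$-periodic. Their poles are simple and lie on $\Lambda$, with residue $1$ at $0$. Define characters $\chi_a$ of $\Lambda$ by $\sigma^3\sigma^a\sigma^3=\chi_a(\pi)\sigma^a$ and $\sigma^1\sigma^a\sigma^1=\chi_a(\pi\tau)\sigma^a$. We say that $F$ {\em has character}\/ $\chi_a$ if $F(u+\ell)=\chi_a(\ell)F(u)$ for $\ell\in\Lambda$. This is the case of $S_a$ for $a\ne0$, whereas $S_0(u+\pi)=S_0(u)$ and $S_0(u+\pi\tau)=S_0(u)-2\ii$. Moreover $S_a'=-S_bS_c$, and $S_a^2-\wp$ and $S_0'+\wp$ are constant, where $\wp$ is the Weierstrass function of $\Lambda$.

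Baxter's parameterization of the couplings is $J_1:J_2:J_3=s_1:s_2:s_3$. In particular $\sum_a1/s_a=0$, and $\zeta$ runs over $(0,1)$ when $p$ does \cite[\S1.3]{ZJ}. The $R$-matrix of \cite{ZJ}, divided by the sum of its first two Boltzmann weights, is
\[
\check R(x)=\mathcal P\,\LL(\gamma-x),\qquad
\LL(u)=\frac12\Big(1+\sum_{a=1}^3\frac{S_a(u)}{s_a}\,\sigma^a\otimes\sigma^a\Big),
\]
where $\mathcal P$ is the permutation. It is a symmetric matrix, with simple poles at $x\equiv\gamma$. It satisfies the Yang--Baxter equation and the unitarity relation $\check R(x)\check R(-x)=1$. With $\xi=|{\uparrow\downarrow}\rangle-|{\downarrow\uparrow}\rangle$, we have
\begin{gather}
\check R(0)=1,\qquad \check R(-\gamma)=-\xi\xi^{T},\qquad
\check R'(0)=\frac12\sum_{a=1}^3s_a(\sigma^a\otimes\sigma^a-1),\label{special}\\
\LL_{02}(u-\gamma)\,\LL_{01}(u)\,\xi_{12}=1_0\otimes\xi_{12}.\label{singlet}
\end{gather}
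For \eqref{singlet}, compare \cite[\S2.4]{ZJ}. To check it, expand in Pauli matrices: the poles cancel because $\sum_a1/s_a=0$, and the constant is found at $u=-\gamma$.

The twisted inhomogeneous transfer matrices are
\[
T^a(u)=\Tr_0\ \sigma_0^a\,\LL_{0L}(u-x_L)\cdots\LL_{01}(u-x_1),\qquad a=0,1,2,3 .
\]
They have the following properties.
\begin{itemize}
\item[(T1)] Exchanging $x_i$ and $x_{i+1}$ conjugates $T^a(u)$ by $\check R_{i,i+1}(x_{i+1}-x_i)$.
\item[(T2)] Shifting $x_i$ by $\pi$ (resp.\ $\pi\tau$) conjugates it by $\sigma_i^3$ (resp.\ $\sigma^1_i$).
\item[(T3)] If $x_{i+1}=x_i+\gamma$, then $T^a(u)(\xi_{i,i+1}\otimes\psi)=\xi_{i,i+1}\otimes T^a(u)\psi$, where the transfer matrix on the right is that of the other $L-2$ sites.
\item[(T4)] If all $x_i=0$, then $T^a(\gamma)=\sigma_1^aU$, where $U$ moves the last tensor factor to the front.
\end{itemize}
The first is the Yang--Baxter equation, the third is \eqref{singlet}, and the last follows from $\LL(\gamma)=\mathcal P$, as in \cite{MT}.

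\section{The inhomogeneous eigenvector}\label{sec:psi}
\subsection{Statement}
We need the vector whose existence is asserted in Conjecture~1 of \cite{ZJ}, together with the relations derived there from that conjecture, in the manner of \cite{DFZJ}. It is convenient to gather the two ground states into a linear map $V\to V^{\otimes L}$.

\begin{proposition}\label{psi}
There are entire functions $\Psi_L(x_1,\ldots,x_L)\in\mathrm{Hom}(V,V^{\otimes L})$, for odd $L$, with $\Psi_1=1$, such that
\begin{equation}\label{pseudo}
\begin{split}
\Psi_L(\ldots,x_i+\pi,\ldots)&=(-1)^n\,\sigma_i^3\,\Psi_L\,\sigma^3,\\
\Psi_L(\ldots,x_i+\pi\tau,\ldots)&=(-p)^{-n}e^{-\ii\sum_j(x_i-x_j)}\,\sigma_i^1\,\Psi_L\,\sigma^1,
\end{split}
\end{equation}
and
\begin{gather}
\check R_{i,i+1}(x_{i+1}-x_i)\,\Psi_L(\ldots,x_i,x_{i+1},\ldots)=\Psi_L(\ldots,x_{i+1},x_i,\ldots),\label{exch}\\
\Psi_L\big|_{x_{i+1}=x_i+\gamma}=\prod_{l\ne i,i+1}\th(x_i-\gamma-x_l)\ \xi_{i,i+1}\otimes\Psi_{L-2}(\ldots,x_{i-1},x_{i+2},\ldots),\label{rec}\\
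U\,\Psi_L(x_2,\ldots,x_L,x_1)=\Psi_L(x_1,\ldots,x_L),\qquad \Sigma^a\Psi_L=\Psi_L\sigma^a.\label{sym}
\end{gather}
\end{proposition}

The proof is by induction and occupies the next two subsections. Let $L\ge3$.

\subsection{Construction}
The multipliers in \eqref{pseudo} are compatible with each other. They define a vector bundle $\mathcal W$ on $X=(\CC/\Lambda)^L$. For $i<j$ let $D_{ij}\subset X$ be the divisor $x_j\equiv x_i+\gamma$, and let $D$ be the union of the $D_{ij}$. We prescribe $\Psi_L$ on $D$ and then extend it.

Attach a copy of $V^{\otimes L}$ to each ordering of the labels $1,\ldots,L$. If $j$ immediately follows $i$, use $\check R(x_j-x_i)$ to pass to the ordering in which they are swapped. By the Yang--Baxter and unitarity equations, this identifies all the copies consistently for generic $x$. The identification of two orderings only involves the pairs whose relative order differs. It therefore remains valid as long as $x_j-x_i\not\equiv\pm\gamma$ for those pairs.

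On the hyperplane $x_j=x_i+\gamma$, choose an ordering in which $j$ immediately follows $i$, and set
\[
\Phi_{ij}=\prod_{l\ne i,j}\th(x_i-\gamma-x_l)\ \xi_{ij}\otimes\Psi_{L-2}.
\]
Transport this to the standard ordering. The result does not depend on the choice made, by \eqref{singlet} and by \eqref{exch} in size $L-2$. We may thus obtain it by moving $j$ to the right past the labels $l$ with $i<l<j$. This creates simple poles at $x_l\equiv x_j+\gamma\equiv x_i-\gamma$, which the prefactor cancels. Using $e^{3\ii\gamma}=1$ and $(\sigma^a\otimes\sigma^a)\xi=-\xi$, one checks that $\Phi_{ij}$ transforms according to \eqref{pseudo}, both under shifts of an $x_l$ and under simultaneous shifts of $x_i$ and $x_j$. Hence $\Phi_{ij}$ is a holomorphic section of $\mathcal W$ over $D_{ij}$.

These sections agree on pairwise intersections. It suffices to look at generic points, and there are three cases.
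\begin{itemize}
\item On $D_{ij}\cap D_{jl}$ both sections vanish, because of the factors $\th(x_i-\gamma-x_l)$ and $\th(x_j-\gamma-x_i)$. No pole compensates these zeros, since $i<j<l$.
\item On $D_{ij}\cap D_{il}$ we have $x_j=x_l$. In an ordering where $i,j,l$ are consecutive, the two sections differ by $\check R(0)=1$. The same applies to $D_{il}\cap D_{jl}$.
\item On $D_{ij}\cap D_{kl}$ with four distinct labels, choose an ordering in which both pairs are adjacent, and apply \eqref{rec} to $\Psi_{L-2}$. The two results coincide because $\th(y-\gamma)\th(y-2\gamma)$ is an even function of $y=x_i-x_k$.
\end{itemize}
Two components of $D$ meet transversally. Three of them meet in codimension at least three in $X$, because $D_{ij}\cap D_{jl}\cap D_{il}$ is empty. So the $\Phi_{ij}$ define a section of $\mathcal W|_D$ outside a subset of codimension at least two in $D$. As a hypersurface in a manifold, $D$ is Cohen--Macaulay, and the section extends to all of $D$.

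It extends further to $X$ if $H^1(X,\mathcal W(-D))=0$. This can be checked after pulling back to the finite cover $(\CC/2\Lambda)^L$. There $\mathcal W$ becomes a direct sum of copies of a line bundle $\mathcal L$. By \eqref{pseudo}, $\mathcal L^2$ has the same Chern class as the divisor of $\prod_{i<j}\th(x_i-x_j)$, which is the class of $D$. The Hermitian form of $\mathcal L(-D)$ is therefore a negative multiple of $\sum_{i<j}|x_i-x_j|^2$, and has $L-1\ge2$ negative eigenvalues. By the Mumford--Kempf vanishing theorem \cite[\S3.4]{BL}, a line bundle on a complex torus has $H^q=0$ when $q$ is less than the number of negative eigenvalues of its form. Hence the extension exists. We call it $\Psi_L$; it satisfies \eqref{pseudo} and \eqref{rec}.

\subsection{Exchange relation and symmetries}
We use the following uniqueness property. Fix a label $l$. {\em A section of $\mathcal W$ which vanishes on all but at most one of the $2n$ divisors involving $l$ is zero.} Indeed, expand it in Pauli matrices mapping $V$ to the $l$-th factor. As functions of $x_l$, the coefficients are theta functions of degree $n$, whose zeros add up to $\frac12\sum_{j\ne l}x_j$ plus a constant. We know $2n-1$ zeros. For $n\ge2$ these are too many, and for $n=1$ the known zero is generically in the wrong place.

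Now consider $\check R_{i,i+1}(x_i-x_{i+1})\Psi_L(\ldots,x_{i+1},x_i,\ldots)$. By unitarity and \eqref{special}, the residue of $\check R$ at $\gamma$ annihilates $\xi$. By \eqref{rec}, this expression is therefore a holomorphic section of $\mathcal W$. By construction it agrees with $\Psi_L$ on the divisors involving any label $l\ne i,i+1$. This proves \eqref{exch}.

Similarly, by induction, $U\Psi_L(x_2,\ldots,x_L,x_1)$ agrees with $\Psi_L$ on $D_{2j}$ for $j>2$, and $\Sigma^a\Psi_L\sigma^a$ agrees with $\Psi_L$ on $D$. This proves \eqref{sym}, and Proposition~\ref{psi}.\qed

\subsection{Eigenvalue equations}
We have $T^0(u)\Psi_L=\Psi_L$. This is clear for $L=1$. For $L\ge3$, the components of $\th(u-x_1)(T^0(u)-1)\Psi_L$ are theta functions of degree $n+1$ in $x_1$, and the sum of their zeros depends on $u$. By (T1), (T3) and induction they vanish at the $2n\ge n+1$ points $x_j-\gamma$, which do not depend on $u$. So they are zero.

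Next, differentiate \eqref{exch} at $x=0$. We get $\check R'_{i,i+1}(0)\Psi_L=(\partial_{x_i}-\partial_{x_{i+1}})\Psi_L$, and by \eqref{sym} this holds for all $i$ modulo $L$. Summing over $i$ and using \eqref{special} gives
\begin{equation}\label{ground}
H\,\Psi_L(0)=-\frac L2(J_1+J_2+J_3)\,\Psi_L(0).
\end{equation}

\section{Inhomogeneous correlation functions}\label{sec:inh}
\subsection{Definition}
Let $\Psi_L^*(x_1,\ldots,x_L)=\Psi_L(-x_1,\ldots,-x_L)^T$. Fix $a_1,\ldots,a_k$, of total charge $a$. Conjugating by $\Sigma^1$ and $\Sigma^3$ and using \eqref{sym}, we see that
\[
\Psi_L^*\,T^{a_1}(u_1)\cdots T^{a_k}(u_k)\,\Psi_L=N_L\,\sigma^a
\]
for a scalar function $N_L$ of the $u$'s and $x$'s. For $k=0$ we denote it by $Z_L$; up to normalization this is the partition function of \cite{ZJ}. We define
\[
\vev{T^{a_1}(u_1)\cdots T^{a_k}(u_k)}=N_L/Z_L,\qquad m_a(u)=\vev{T^a(u)} .
\]
In particular $m_0(u)=1$.

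\subsection{Recurrence relation}
By \eqref{exch}, (T1) and unitarity, $N_L$ is symmetric in the $x_i$. Its only singularities are simple poles on $x_i\equiv u_l$. By \eqref{pseudo} and (T2), it is multiplied by $\chi_a(\pi)$ when $x_i$ is shifted by $\pi$, and by $\chi_a(\pi\tau)p^{-2n}e^{-2\ii\sum_j(x_i-x_j)}$ when $x_i$ is shifted by $\pi\tau$.

Apply \eqref{exch} to $\Psi_L(-x,-x-\gamma,-x_3,\ldots)$, and use \eqref{special} and \eqref{rec}. Since $L-2$ is odd, we find
\[
\xi_{12}^T\,\Psi_L(-x,-x-\gamma,-x_3,\ldots)=\prod_{l=3}^L\th(x-\gamma-x_l)\ \Psi_{L-2}(-x_3,\ldots).
\]
Together with \eqref{rec} and (T3), this gives
\begin{equation}\label{recN}
N_L(x,x+\gamma,x_3,\ldots,x_L)=\prod_{l=3}^L\th(x-\gamma-x_l)^2\ N_{L-2}(x_3,\ldots,x_L).
\end{equation}
Thus the recurrence found in \cite{ZJ} for the partition function is unaffected by the insertion of transfer matrices. It also shows that $Z_L$ is not identically zero.

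To remove the prefactor, let
\[
h(x)=\frac{\th(x-\gamma)\th(x+\gamma)}{\th(x)},\qquad
G_L=\frac{h'(\gamma)^n\,N_L}{\prod_{i<j}h(x_i-x_j)} .
\]
Then $G_L$ is antisymmetric and has character $\chi_a$ in each $x_i$. Its poles are simple and lie on $x_i\equiv u_l$ and $x_i-x_j\equiv\pm\gamma$. As $3\gamma=2\pi$, we have $h(x)h(x+\gamma)=\th(x-\gamma)^2$, and \eqref{recN} becomes
\begin{equation}\label{recG}
\Res_{x_1=x_2+\gamma}G_L(x_1,\ldots,x_L)=G_{L-2}(x_3,\ldots,x_L).
\end{equation}

\subsection{Solution as Pfaffians}
Recurrences of this type are solved by Pfaffians in \cite{ZJ,Ros}. We need the general solution, for which it is best to consider all sizes at once.

Sequences $A=(A_r)_{r\ge0}$ of antisymmetric meromorphic functions, $A_r$ having $r$ variables, form a supercommutative algebra under the product
\[
(A\wedge B)(x_1,\ldots,x_r)=\sum_{I\subset\{1,\ldots,r\}}\mathrm{sgn}(I,I^c)\,A(x_I)\,B(x_{I^c}).
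\]
For a function $P$ of two variables, the components of $e^P$ are the Pfaffians $\Pf P(x_i,x_j)$. The map $\iota_w:A\mapsto A(w,\ldots)$, which freezes the first variable, is an antiderivation. We use the elements $G=(G_L)_{L\text{ odd}}$ and
\[
P_a(x,x')=S_a(x-x'-\gamma)+S_a(x-x'+\gamma),\qquad
\ph_u(x)=S_a(x-u),\qquad \ph_*(x)=1 .
\]
When $a=0$ we also need the antiderivation $\delta=\frac\ii2(\iota_{w+\pi\tau}-\iota_w)$. It is only applied to elements on which it does not depend on $w$. We have
\[
\delta\ph_u=1,\qquad\delta\ph_*=0,\qquad\delta P_0=2\ph_*,\qquad\delta G=0 .
\]
Define
\[
W^a(u_1,\ldots,u_r)=
\begin{cases}
e^{P_a}\wedge\ph_{u_1}\wedge\cdots\wedge\ph_{u_r}&a\ne0,\ r\text{ odd},\\[2pt]
\frac12\,\delta\big(e^{P_0}\wedge\ph_{u_1}\wedge\cdots\wedge\ph_{u_r}\big)&a=0,\ r\text{ even}.
\end{cases}
\]
For instance $W^0(\varnothing)=e^{P_0}\wedge\ph_*$. In what follows, $I$ runs over the subsets of $\{1,\ldots,k\}$ of even cardinality if $a=0$, and of odd cardinality otherwise.

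\begin{proposition}\label{wick}
We have $G=\sum_Ic_I\,W^a(u_I)$, where the $c_I$ are meromorphic functions of $u_1,\ldots,u_k$ only. They are determined by the $G_L$ with $L\le k+1$, and $c_I\prod_{i<j}(u_j-u_i)$ is holomorphic near $(\gamma,\ldots,\gamma)$.
\end{proposition}
\begin{proof}
Take the $u_l$ distinct modulo $\Lambda$. The residue at $x_1=x_2+\gamma$, viewed as a function of the remaining variables, is a derivation of the algebra. It sends $P_a$ to $1$, and $G$ to $G$ by \eqref{recG}. Hence it annihilates
\[
C=e^{-P_a}\wedge G .
\]
By antisymmetry, $C$ has no pole on $x_i=x_j\pm\gamma$.

Let $a\ne0$. In each variable, $C_L$ has character $\chi_a$ and only has simple poles at the $u_l$. So it lies in the span of the $\ph_{u_l}$. Thus $C$ belongs to the exterior algebra generated by the $\ph_{u_l}$, which is the claim.

Let $a=0$. Then $\delta C=-2\ph_*\wedge C$. In each variable, $C_L$ is $\pi$-periodic, changes by a constant under a shift by $\pi\tau$, and only has simple poles at the $u_l$. So it lies in the span of $\ph_*$ and the $\ph_{u_l}$. Write $C=\ph_*\wedge C'+C''$, with $C',C''$ in the exterior algebra generated by the $\ph_{u_l}$. The formula for $\delta C$ gives $C''=\frac12\delta C'$. Therefore $G=\frac12\delta(e^{P_0}\wedge C')$, which is again the claim.

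It remains to study the coefficients. Let $r=|I|$. For $a\ne0$, $c_I$ is the iterated residue of $C_r$ at $x=u_I$. The function $C_r\prod_{j,l}\th(x_j-u_l)$ is entire in all variables and antisymmetric in the $x_j$. Near $(\gamma,\ldots,\gamma)$, the residue is therefore a holomorphic function times
\[
\prod_{\substack{i<j\\ i,j\in I}}(u_j-u_i)\ \prod_{i\in I}\prod_{l\ne i}\frac1{u_i-u_l},
\]
which has at most a simple pole on each diagonal.

For $a=0$, take the same residue in the last $r$ variables of $C_{r+1}$. The result $F(x)$ is $c_I$ plus a linear combination of the $\ph_{u_l}(x)$. For $x$ away from the $u_l$, it has at most simple poles on the diagonals, by the same argument. Finally, $c_I=F(x)-\frac1{2\pi\ii}\oint F(w)S_0(x-w)\,dw$, where the contour is a small circle around $\gamma$ which encloses the $u_l$ but not $x$.
\end{proof}

From now on we fix $L$ and generic $x_1,\ldots,x_L$, and $W^a$ stands for its component of size $L$. For $k=0$ and $k=1$ the sum over $I$ has one term, whose coefficient is found at $L=1$. We get
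\begin{equation}\label{Zm}
Z_L=h'(\gamma)^{-n}\prod_{i<j}h(x_i-x_j)\ W^0(\varnothing),\qquad
m_a(u)=-\frac{W^a(u)}{s_a\,W^0(\varnothing)}\quad(a\ne0).
\end{equation}

\begin{lemma}\label{three}
For every $j$,
\[
\sum_\pm W^a(x_j\pm\gamma,u_2,\ldots,u_r)=\sum_{i=2}^r(-1)^iS_a(x_j-u_i)\,W^a(u_2,\ldots,\widehat{u_i},\ldots,u_r).
\]
\end{lemma}
\begin{proof}
Let $Y=\ph_{u_2}\wedge\cdots\wedge\ph_{u_r}$. Since $\iota_wP_a=-\ph_{w+\gamma}-\ph_{w-\gamma}$,
\[
\iota_w(e^{P_a}\wedge Y)=-e^{P_a}\wedge(\ph_{w+\gamma}+\ph_{w-\gamma})\wedge Y+e^{P_a}\wedge\iota_wY .
\]
By antisymmetry the left hand side vanishes at $w=x_j$. This settles the case $a\ne0$. For $a=0$, first apply $\delta$, which anticommutes with $\iota_w$.
\end{proof}

\subsection{One-point functions}
Call a function $F(u)$ {\em admissible}\/ if it has one of the characters $\chi_a$, if its only singularities are at most simple poles at $u\equiv x_j$, and if $F(x_j+\gamma)+F(x_j-\gamma)=0$ for all $j$. By \eqref{Zm} and Lemma~\ref{three}, $m_1(u)$, $m_2(u)$ and $m_3(u)$ are admissible.

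For $2\pi$-periodic functions, define the $\gamma$-periodic function
\[
\{F,\tilde F\}(u)=-\frac12\sum_{\substack{i,j\in\ZZ/3\\ i\ne j}}F(u+i\gamma)\,\tilde F(u+j\gamma).
\]
If $F$ and $\tilde F$ are admissible, its residues at the $x_j$ vanish. It is then a constant, and this constant is zero if the two characters differ.

\begin{lemma}\label{norm}
For $a\ne0$ we have $\{m_a,m_a\}=1/\kappa_a$.
\end{lemma}
\begin{proof}
For $L=1$, $m_a(u)=S_a(u-x_1)/s_a$. Letting $u\to x_1$ gives $\{m_a,m_a\}=1-2S_a'(\gamma)/s_a^2=1/\kappa_a$.

For $L\ge3$, let $N_L=Z_Lm_a$ and $K=\{N_L,N_L\}-Z_L^2/\kappa_a$. Since $K$ does not depend on $u$, it is an entire symmetric function of the $x_i$. By \eqref{recN} and induction, it vanishes on $x_i-x_j\equiv\pm\gamma$. It has the same multipliers as $\prod_{i<j}\th(x_i-x_j-\gamma)\th(x_i-x_j+\gamma)$, so it is a constant multiple of this product.

Consider a generic point with $(x_1,x_2,x_3)=(x,x+\gamma,x+2\gamma)$. The product vanishes there to order exactly three. By \eqref{recN}, the restrictions of $Z_L$ and $N_L$ to each of the hyperplanes $x_2=x_1+\gamma$ and $x_3=x_2+\gamma$ vanish to second order at that point. So $Z_L$ and $N_L$ vanish there together with their differentials, and $K$ vanishes to order at least four. The constant is therefore zero.
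\end{proof}

Put $g_a(u)=\sqrt{\kappa_a}\,m_a(u)$ and $\g=(g_1,g_2,g_3)$, so that $\{g_a,g_b\}=\delta_{ab}$. For generic $u$, the three vectors $(g_a(u+i\gamma))_{i\in\ZZ/3}$ are thus an orthonormal basis of $\CC^3$ for the bilinear form with matrix $\frac12(\delta_{ij}-1)$. The inverse of this matrix is $2\delta_{ij}-1$. Consequently
\begin{equation}\label{gram}
\g(u)\cdot\g(u)=1,\qquad\g(u)\cdot\g(u\pm\gamma)=-1,
\end{equation}
and every $2\pi$-periodic function can be expanded as
\begin{equation}\label{expand}
F=\sum_{b=1}^3\{F,g_b\}\,g_b .
\end{equation}
In particular, {\em an admissible function with character $\chi_a$ is zero if $a=0$, and is a multiple of $m_a$ otherwise.}

\subsection{Factorization}
Let $\hat S_a(u)=S_a(u-\gamma)+S_a(u)+S_a(u+\gamma)$, which is $\gamma$-periodic. With $\kappa_0=1$, define the antisymmetric kernel
\begin{equation}\label{omega}
\omega_a(u,u')=\frac12\sum_{b=0}^3\kappa_b\,m_b(u)\,m_b(u')\,\hat S_{a\oplus b}(u-u')-S_a(u-u').
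\end{equation}
Let $\Pf_0(u_1,\ldots,u_r)=\Pf\omega_0(u_i,u_j)$ for $r$ even. For $a\ne0$ and $r$ odd, let
\[
\Pf_a(u_1,\ldots,u_r)=\sum_{l=1}^r(-1)^{l-1}m_a(u_l)\,\Pf\big(\omega_a(u_i,u_j)\big)_{i,j\ne l}.
\]

\begin{theorem}\label{fact}
There are meromorphic functions $c_I(u_1,\ldots,u_k)$, independent of $L$ and of the inhomogeneities, such that whenever $Z_L\ne0$,
\[
\vev{T^{a_1}(u_1)\cdots T^{a_k}(u_k)}=\sum_Ic_I(u_1,\ldots,u_k)\,\Pf_a(u_I).
\]
They are those of Proposition~\ref{wick}, multiplied by $-s_a$ if $a\ne0$. In particular, every $k$-point function is a fixed linear combination of the products $m_{b_1}(u_1)\cdots m_{b_k}(u_k)$.
\end{theorem}
\begin{proof}
By continuity we may take the $x_j$ generic. Let $\bar W^a$ be $W^a$ divided by $W^0(\varnothing)$ if $a=0$, and by $-s_aW^0(\varnothing)$ otherwise. By Proposition~\ref{wick} and \eqref{Zm}, it suffices to prove $\bar W^a=\Pf_a$. We use induction on the number $r$ of arguments. For $r\le1$ this is \eqref{Zm}.

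Let $r\ge2$, and view both sides as functions of $u_1$. Write $R_i$ for their common value when $u_1$ and $u_i$ are omitted. Expanding the Pfaffian gives
\begin{equation}\label{row}
\Pf_a(u_1,\ldots,u_r)=\sum_{i=2}^r(-1)^i\omega_a(u_1,u_i)R_i+\Big[m_a(u_1)\Pf\big(\omega_a(u_i,u_j)\big)_{i,j\ge2}\Big],
\end{equation}
where the bracket is absent for $a=0$. We claim that $\bar W^a-\Pf_a$ is admissible.

{\em Periodicity.} Under a shift by $\pi$, both sides are multiplied by $\chi_a(\pi)$. For $a\ne0$,
\[
\omega_a(u+\pi\tau,u')=\chi_a(\pi\tau)\big(\omega_a(u,u')-3\ii\,\kappa_am_a(u)m_a(u')\big).
\]
The extra term drops out of \eqref{row}, because $\sum_i(-1)^im_a(u_i)R_i$ is a component of $m_a\wedge m_a\wedge e^{\omega_a}=0$. So both sides have character $\chi_a$.

For $a=0$ we have $\omega_0(u+\pi\tau,u')=\omega_0(u,u')-\ii$, so that $\Pf_0$ changes by $-\ii\sum_i(-1)^iR_i$. On the other side $\ph_{u+\pi\tau}=\ph_u+2\ii\ph_*$. With $Y$ as in Lemma~\ref{three}, $W^0$ changes by
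\[
\ii\,\delta(e^{P_0}\wedge\ph_*\wedge Y)=-\ii\,e^{P_0}\wedge\ph_*\wedge\delta Y=-\frac\ii2\,\delta(e^{P_0}\wedge\delta Y).
\]
Hence $\bar W^0$ also changes by $-\ii\sum_i(-1)^iR_i$.

{\em Poles.} By \eqref{gram}, the residue of $\omega_a(u,u')$ is $\frac12(1+1)-1=0$ at $u=u'$, and $\frac12(1-1)=0$ at $u=u'\pm\gamma$. So both sides only have simple poles at $u_1\equiv x_j$.

{\em Values at $x_j\pm\gamma$.} The terms $b\ne0$ of \eqref{omega} cancel in the sum over these two points. Therefore
\[
\sum_\pm\omega_a(x_j\pm\gamma,u')=\hat S_a(x_j-u')-\sum_\pm S_a(x_j\pm\gamma-u')=S_a(x_j-u').
\]
By \eqref{row}, $\Pf_a$ satisfies the relation of Lemma~\ref{three}, just as $\bar W^a$ does.

This proves the claim. For $a=0$ the difference is therefore zero. For $a\ne0$ it is a multiple of $m_a(u_1)$, and likewise of $m_a(u_2)$. Being antisymmetric in $u_1,u_2$, it is zero.
\end{proof}

\subsection{Differential equations}
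The vector $\g$ satisfies an isomonodromic system on a torus, of the kind studied in \cite{KS,LOZ}. Write $\hat S=\mathrm{diag}(\hat S_1,\hat S_2,\hat S_3)$.

\begin{proposition}\label{ode}
For a suitable choice of the signs of the $\sqrt{\kappa_a}$, independent of $L$,
\[
\g'(u)=\g(u)\times\mathbf A(u),\qquad \mathbf A(u)=\ii\sum_{j=1}^L\hat S(u-x_j)\,\g(x_j+\gamma).
\]
\end{proposition}
\begin{proof}
The matrix $\{g_a',g_b\}$ is antisymmetric. By \eqref{expand}, $\g'=\g\times\mathbf A$ with $A_c=\{g_a',g_b\}$. This function is $\gamma$-periodic and has character $\chi_c$. Its pole at $x_j$ is at most simple, since the double pole of $g_a'(u)$ is multiplied by $g_b(u+\gamma)+g_b(u-\gamma)$. Hence $\mathbf A(u)=\sum_j\hat S(u-x_j)\alpha_j$ for some vectors $\alpha_j$.

As $\g$ is regular at $x_j+\gamma$, we must have $\alpha_j=\epsilon_j\,\g(x_j+\gamma)$ for a scalar $\epsilon_j$. The residue $\rho$ of $\g$ at $x_j$ is nonzero, because $\g(u)\cdot(\g(u+\gamma)+\g(u-\gamma))=-2$ while the second factor vanishes at $x_j$. Comparing double poles at $x_j$ gives
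\[
-\rho=\epsilon_j\,\rho\times\g(x_j+\gamma).
\]
The cross product with a unit vector has eigenvalues $0,\pm\ii$, so $\epsilon_j=\pm\ii$.

Being meromorphic in $x$, $\epsilon_j$ is constant. By symmetry it does not depend on $j$. It does not depend on $L$ either: by \eqref{recN}, setting $x_L=x_{L-1}+\gamma$ turns $\g$ into the same function in size $L-2$. Finally, changing the sign of one square root changes the sign of $\epsilon_j$.
\end{proof}

By \eqref{Zm}, $\g$ is analytic in $\tau$. Let a dot denote the derivative in $\tau$ at fixed $u$ and $x$. As above,
\begin{equation}\label{dot}
\dot\g=\g\times\mathbf M,\qquad M_c=\{\dot g_a,g_b\}.
\end{equation}
The function $\dot g_a$ has at most a simple pole at $x_j$, and $\dot g_a(x_j+\gamma)+\dot g_a(x_j-\gamma)=0$. So $M_c$ is regular at the points $x_j+\gamma\ZZ$, and can only have poles at their translates by $\Lambda$. Differentiating the periodicity of $\g$ gives
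\[
M_c(u+\pi)=\chi_c(\pi)M_c(u),\qquad M_c(u+\pi\tau)=\chi_c(\pi\tau)\big(M_c(u)-\pi A_c(u)\big).
\]
These properties determine $M_c$ linearly in terms of $A_c$, since an entire function with character $\chi_c$ is zero. Use the superscript $(1)$ for the case $L=1$, $x_1=0$. Proposition~\ref{ode} says that $A_c(u)=\sum_jm_c(x_j+\gamma)A_c^{(1)}(u-x_j)$. We conclude that
\begin{equation}\label{M}
M_c(u)=\sum_{j=1}^Lm_c(x_j+\gamma)\,M_c^{(1)}(u-x_j).
\end{equation}

\section{Homogeneous limit of the correlation functions}\label{sec:hom}
\subsection{The magnetizations}
We first prove Theorem~\ref{mag}. Near $x=0$, an antisymmetric holomorphic function is $\prod_{i<j}(x_j-x_i)$ times a function whose value at $0$ is the coefficient of $x_1^0x_2^1\cdots x_L^{2n}$. For $e^{P_a}\wedge\ph$, this coefficient is the Pfaffian of the Taylor coefficients of $P_a$, bordered by those of $\ph$.

The coefficient of $x^ix'^j$ in $P_a$ is $2(-1)^jS_a^{(i+j)}(\gamma)/(i!\,j!)$ if $i+j$ is odd, and zero otherwise. There are $n+1$ even exponents and $n$ odd ones, so the Pfaffian reduces to a determinant. Up to a common nonzero number, the coefficients for $-W^a(\gamma)$ and for $W^0(\varnothing)$ are respectively
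\begin{equation}\label{hankel}
\det_{0\le i,j\le n}S_a^{(2i+\max(2j-1,0))}(\gamma)\qquad\text{and}\qquad\det_{1\le i,j\le n}S_0^{(2i+2j-1)}(\gamma).
\end{equation}

The second determinant does not vanish. Indeed, with $\nu=2/\mathrm{Im}\,\tau$ and $0<u<\pi$,
\[
-S_0'''(u)=\wp''(u)=\nu^4\sum_{r\ge1}r^3\,\frac{e^{-r\nu u}+e^{-r\nu(\pi-u)}}{1-e^{-r\nu\pi}} .
\]
So the numbers $-S_0^{(2j+3)}(\gamma)$, $j\ge0$, are the moments of a positive measure supported on the infinitely many points $(r\nu)^2$, and their Hankel matrix is positive definite. Since $h$ has a simple pole at $0$, \eqref{Zm} gives $Z_L(0)\ne0$. Thus \eqref{gram}, Theorem~\ref{fact}, Proposition~\ref{ode}, \eqref{dot} and \eqref{M} remain valid at $x=0$, which we assume from now on.

It also follows that $\Psi_L(0)$ is injective. By \eqref{ground} its image is the ground state space, which is real, so that $\Pi=\Psi_L\Psi_L^*/Z_L$. By (T4), $T^{a_1}(\gamma)\cdots T^{a_k}(\gamma)=\sigma_1^{a_1}\cdots\sigma_k^{a_k}U^k$. With \eqref{sym}, this gives
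\begin{equation}\label{inverse}
\vev{\sigma_1^{a_1}\cdots\sigma_k^{a_k}}=\vev{T^{a_1}(\gamma)\cdots T^{a_k}(\gamma)},\qquad m_a=m_a(\gamma).
\end{equation}

By \eqref{Zm}, $s_am_a$ is the ratio of the two determinants \eqref{hankel}. Let $\partial$ act on the $s_a$ as it does on the $J_a$. Then $S_a^{(r)}(\gamma)=(-\partial)^rs_a$, and $S_0^{(r)}(\gamma)=-\partial^{r-1}(s_a^2)$ for odd $r\ge3$. The signs cancel in the ratio. The resulting expression for $m_a$ is homogeneous of degree zero in the $s_a$, which can therefore be replaced by the $J_a$. This is \eqref{det}.

The first equation of \eqref{top} is \eqref{gram} at $u=\gamma$. At the same point, \eqref{dot} and \eqref{M} give
\[
\frac d{d\tau}\big(\sqrt{\kappa_a}\,m_a\big)=L\,m_bm_c\,\Big(\sqrt{\kappa_b}\,M_c^{(1)}(\gamma)-\sqrt{\kappa_c}\,M_b^{(1)}(\gamma)\Big).
\]
For $L=1$ all $m_a$ equal $1$, so the last factor is $d\sqrt{\kappa_a}/d\tau$. This is the second equation of \eqref{top}.\qed

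\subsection{General correlation functions}\label{sec:proof}
We now prove Theorem~\ref{main}. Fix $\zeta\in(0,1)$ for the moment, and expand
\[
\g(\gamma+\lambda)=\sum_{j\ge0}\g_j\lambda^j,\qquad\hat S(\lambda)=\lambda^{-1}+\sum_{r\ge1}B_r\lambda^{2r-1}.
\]
The $B_r$ are diagonal matrices independent of $L$, and $\g_0=(\sqrt{\kappa_a}\,m_a)_a$. Let $\mathsf X$ be the operator $\mathbf w\mapsto\ii\,\mathbf w\times\g_0$. Proposition~\ref{ode} becomes
\begin{equation}\label{frob}
(j-L\mathsf X)\,\g_j=\ii L\sum_{1\le r\le j/2}\g_{j-2r}\times B_r\g_0 .
\end{equation}
Since $\g_0\cdot\g_0=1$, we have $\mathsf X^3=\mathsf X$, and therefore
\[
(j-L\mathsf X)^{-1}=\frac1j\Big(1+\frac{jL\mathsf X+L^2\mathsf X^2}{j^2-L^2}\Big),\qquad j\ne0,L.
\]

Regard $L$ and the $m_a$ as indeterminates, subject to $\sum_a\kappa_am_a^2=1$. Let $\mathfrak I$ be the ideal generated by $m_1m_2$, $m_2m_3$ and $m_3m_1$ in the resulting quotient of $\CC[L,m_1,m_2,m_3]$. Put
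\[
d_j=\prod_{1\le r\le j/2}(L^2-4r^2),\qquad \mathcal C(d)=\CC[m_1,m_2,m_3]+d^{-1}\mathfrak I .
\]
Note that $\mathcal C(d)\,\mathcal C(d')\subset\mathcal C(dd')$.

The recursion \eqref{frob} has a unique formal solution which starts with $\g_0$ and has $\g_j=0$ for odd $j$. The entries of $\g_0\times B_r\g_0$ are in $\mathfrak I$. By induction, those of $\g_j$ are in $d_j^{-1}\mathfrak I$ for $j\ge1$. The formal solution satisfies $\g\cdot\g=1$, because $\g\cdot\g'=0$. For an actual chain of length $L$, the coefficients $\g_j$ with $j<L$ are determined by \eqref{frob}, so they are the values of the formal ones.

\begin{lemma}\label{taylor}
For all $i,j\ge0$ there is an element of $\mathcal C(d_id_j)$ whose value is the coefficient of $\lambda^i\mu^j$ in $\omega_a(\gamma+\lambda,\gamma+\mu)$, for every odd $L>\max(i,j)$.
\end{lemma}
\begin{proof}
By antisymmetry we may assume $i>j$. Separating the poles in \eqref{omega}, we have
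\[
\omega_a(\gamma+\lambda,\gamma+\mu)=\frac{\g(\gamma+\lambda)\cdot\g(\gamma+\mu)-1}{2(\lambda-\mu)}+\sum_{b=0}^3\psi_b(\lambda-\mu)\,m_b(\gamma+\lambda)\,m_b(\gamma+\mu),
\]
where the $\psi_b$ are regular at $0$ and independent of $L$. The claim is clear for the sum over $b$. Using $\g\cdot\g=1$, the coefficient of the first term can be written in two ways:
\begin{equation}\label{twoways}
\frac12\sum_{l=0}^j\g_l\cdot\g_{i+j+1-l}=-\frac14\sum_{l=j+1}^i\g_l\cdot\g_{i+j+1-l}.
\end{equation}
On the right all indices are at most $i<L$, so we may use the formal solution. For it, the left side lies in $(d_jd_{i+j+1})^{-1}\mathfrak I$ and the right side in $d_i^{-2}\mathfrak I$. The greatest common divisor of these two denominators is $d_id_j$. By B\'ezout's identity in $\CC[L]$, the coefficient lies in $(d_id_j)^{-1}\mathfrak I$.
\end{proof}

Put $u_i=\gamma+\lambda_i$. By \eqref{inverse} and Theorem~\ref{fact}, $\vev O$ is the coefficient of $\lambda_1^0\lambda_2^1\cdots\lambda_k^{k-1}$ in
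\begin{equation}\label{final}
\sum_I\Big(c_I\prod_{i<j}(\lambda_j-\lambda_i)\Big)\Pf_a(u_I).
\end{equation}
The factors in parentheses are holomorphic at $0$ and independent of $L$. In each term of $\Pf_a(u_I)$, a variable $\lambda_i$ occurs in at most one factor, and only its powers up to $i-1\le k-1<L$ matter. By Lemma~\ref{taylor}, there is a single element of $\mathcal C(d)$, with
\[
d=d_0d_1\cdots d_{k-1}=\prod_{1\le r<k/2}(L^2-4r^2)^{k-2r},
\]
whose value is $\vev O$ for all odd $L\ge k$.

Give $m_b$ the charge $b$. The recursion \eqref{frob} is covariant under changing the signs of two components of $\g$, and $\omega_a$ is invariant. So only monomials of charge $a$ occur. We have shown that
\begin{equation}\label{refined}
\vev O=Q_O(m_1,m_2,m_3)+d^{-1}R_O(L,m_1,m_2,m_3)\qquad(L\ge k),
\end{equation}
where $Q_O$ and $R_O$ are polynomials of charge $a$, and each monomial of $R_O$ contains at least two different $m_b$.

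So far their coefficients are complex numbers, for each fixed $\zeta$. Choose $\zeta$ transcendental, and keep the list of monomials which occur. Then \eqref{refined} is a system of linear equations, one for each $L$, for finitely many coefficients. It is defined over the field $\QQ(\zeta)$ and has a solution over $\CC$. Hence it has a solution over $\QQ(\zeta)$. As $\zeta$ is transcendental, each equation is then an identity of rational functions. This proves Theorem~\ref{main}.\qed

\subsection{Examples}
We derive \eqref{nn} and \eqref{nnn}. Let $\omega_{ij}$ be the coefficient of $\lambda^i\mu^j$ in $\omega_0(\gamma+\lambda,\gamma+\mu)$. Below, ``const'' means independent of $L$.

By \eqref{final}, $\vev{T^a(\gamma)^2}$ is an affine function of
\[
\omega_{10}=\mathrm{const}+\tfrac12\,\g_0\cdot B_1\g_0-\tfrac14\,\g_1\cdot\g_1 .
\]
The last term vanishes, even for $L=1$, where $\mathsf X\g_1=\g_1$ makes $\g_1$ isotropic. The entries of $B_1$ are $\frac12(s_a^2-4s_bs_c-\wp(\gamma))$, and the first equation of \eqref{top} gives
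\[
\sum_a(J_a^2-4J_bJ_c)\,\kappa_am_a^2=E_1^2-2E_3f .
\]
So $\vev{T^a(\gamma)^2}$ is an affine function of $f$. For $L=1$ it equals $1$, and $f=0$. For $L=3$, \eqref{det} gives $m_a=-J_a/E_1$, so that $f=1/E_1$, while $\vev{\sigma_1^a\sigma_2^a}=-m_a$. This proves \eqref{nn}.

For $L\ge3$ we have $\omega_{20}=0$ by parity. Hence $\vev{\sigma_1^a\sigma_3^a}$ is an affine function of $f$ and of
\[
\omega_{21}=\mathrm{const}-\tfrac14\,\g_2\cdot\g_2-\tfrac12\,\g_2\cdot B_1\g_0-\tfrac32\,\g_0\cdot B_2\g_0 .
\]
Let $\beta=\g_0\cdot B_1^2\g_0-(\g_0\cdot B_1\g_0)^2$. From \eqref{frob}, $\g_2\cdot\g_2=\g_2\cdot B_1\g_0=L^2\beta/(L^2-4)$. The $\hat S_a^2$ differ by constants, so $B_1^2+2B_2$ is a scalar matrix. Therefore
\[
\omega_{21}=\mathrm{const}+\tfrac34(\g_0\cdot B_1\g_0)^2-\frac{3\beta}{L^2-4}.
\]
In other words, $\vev{\sigma_1^a\sigma_3^a}$ is an affine function of $f$ and $E_3^2f^2-v/(L^2-4)$.

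Its three coefficients are fixed by the ground states for $L=3,5,7$, listed in \cite[\S4]{RS}. With $z=\zeta^2$, their squared norms $\mathcal N$ are
\[
z+3,\qquad(z+1)(z^2+6z+25),\qquad(z^2+3z+4)(z^4+10z^3+60z^2+294z+147),
\]
and one finds:
{\small
\[
\begin{array}{c|ccc}
L&\mathcal Nf&\mathcal Nm_3&\mathcal N\big(\vev{\sigma_1^3\sigma_3^3}-\vev{\sigma_1^3\sigma_2^3}\big)\\[2pt]\hline
3&2&1-z&0\\
5&2(z+3)^2&(1-z)^2(z+5)&4(1-z)(z+3)\\
7&2(z+3)^2(z^3+6z^2+33z+24)&(1-z)^3(z^3+12z^2+63z+84)&4(1-z)(z+3)^4
\end{array}
\]}%
Together with \eqref{top}, $f$ and $m_3$ determine $v$. The resulting $3\times3$ linear system is nonsingular, as one checks at $\zeta=2$, and its solution is \eqref{nnn} for $a=3$. The other cases follow by permuting the axes.

\section{Conclusion and prospects}
Three facts lie behind the results. The recurrence relation of the partition function survives the insertion of twisted transfer matrices, which leads to Pfaffians. The three one-point functions form an orthonormal frame, in which the entries of these Pfaffians can be expanded. Finally, the frame obeys a first order differential equation in the spectral parameter, so that its value at one point determines the Taylor coefficients we need. Painlev\'e VI expresses the fact that the monodromy of this equation does not depend on the nome. This gives a reason for its appearance in the correlation functions, a question raised in \cite{HR}.

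Several problems remain. The coefficients $c_I$ are computed by a finite procedure from chains of length at most $k+1$, but we have no closed formula for them. One would be needed to study large distances. Equations \eqref{top} are a natural starting point for the scaling limit $L\to\infty$, $\zeta\sim L^{-2/3}$, in which Painlev\'e III is expected \cite{HR}. Lastly, our method says nothing about the positivity of the coefficients of the ground state entries conjectured in \cite{RS}.

\appendix
\section{The limits $L\to\infty$ and $\zeta\to1$}
Let $m_\infty=\kappa_1^{-1/2}=\sqrt{\zeta(3-\zeta)/(1+\zeta)}$. Up to a permutation of the axes, this is the spontaneous magnetization conjectured by Fendley and Hagendorf \cite{FH}, who compared it with the formula of Baxter and Kelland \cite{BK}. They also observed that the expansions of the magnetization and of nearest neighbour correlations around the Ising point do not depend on $L$ up to order $L$. The following statement covers all local operators. The sign $\pm$ is that of $m_1$, and $Q_O$ is as in \eqref{refined}.

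\begin{proposition}
\begin{enumerate}
\item For $0<\zeta<1$, the quantities $|m_1|-m_\infty$, $m_2$ and $m_3$ tend to zero exponentially as $L\to\infty$. So does $\vev O-Q_O(\pm m_\infty,0,0)$, away from the poles of the coefficients in \eqref{refined}.
\item As $\zeta\to1$, $|m_1|=m_\infty+\mathcal O((1-\zeta)^{L+1})$. If $O$ has charge $0$ or $1$, then $\vev O=Q_O(\pm m_\infty,0,0)+\mathcal O((1-\zeta)^{L-q})$, where $q$ depends on $O$ but not on $L$.
\end{enumerate}
\end{proposition}
In particular, in the infinite chain, the correlation functions of charge $0$ are rational in $\zeta$, and those of charge $1$ are $m_\infty$ times a rational function.
\begin{proof}
(1) Let $y_a=|\kappa_a|^{1/2}m_a$. The three functions $|\kappa_a|$ have negative derivative on $(0,1)$. So \eqref{top} reads
\[
y_1^2-y_2^2+y_3^2=1,\qquad y_a'=-L\beta_ay_by_c,
\]
with continuous $\beta_a>0$ independent of $L$. Since $|m_a|\le1$, we have $y_2,y_3\to0$ and $y_1^2\to1$ as $\zeta\to1$.

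The product $w=y_1y_2y_3$ satisfies $w'=-L\sum_a\beta_ay_b^2y_c^2\le0$, and hence $w\ge0$. As $(y_a^2)'=-2L\beta_aw$, each $y_a^2$ is nonincreasing, and in particular $y_1^2\ge1$. It follows that
\[
w'\le-2L\sqrt{\beta_2\beta_3}\,w\qquad\text{and}\qquad w'\le-L(\beta_2y_3^2+\beta_3y_2^2).
\]
At fixed $\zeta$, $w$ is bounded uniformly in $L$. The first inequality then shows that $w$ is exponentially small at every point. Integrating the second over $[\zeta/2,\zeta]$ and using monotonicity shows that $y_2(\zeta)$ and $y_3(\zeta)$ are exponentially small. The rest follows from the quadratic relation and \eqref{refined}.

(2) The $m_a$ are rational and bounded, hence regular at $\zeta=1$, where $m_1=\pm1$. Both $\kappa_2$ and $\kappa_3$ have simple zeros there. If $(m_2,m_3)\sim(\alpha_2,\alpha_3)(1-\zeta)^r$, then \eqref{top} gives $(2r+1)\alpha_2=\pm L\alpha_3$ and $(2r+1)\alpha_3=\pm L\alpha_2$. So $r=n$ and $\alpha_2^2=\alpha_3^2$. Since $\kappa_2+\kappa_3$ has a double zero, $\kappa_1m_1^2-1$ vanishes to order at least $2n+2=L+1$.

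Finally, a monomial of charge $0$ or $1$ has even total degree in $m_2,m_3$. If this degree is positive, the monomial vanishes to order at least $L-1$. The coefficients in \eqref{refined} have poles at $\zeta=1$ of order independent of $L$, which gives the last claim.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCV} L.~Banchi, F.~Colomo and P.~Verrucchi, \emph{When finite-size corrections vanish: the $S=1/2$ XXZ model and the Razumov--Stroganov state}, arXiv:0906.3703.
\bibitem{Baxter} R.~J.~Baxter, \emph{Exactly solved models in statistical mechanics}, Academic Press, 1982.
\bibitem{BK} R.~J.~Baxter and S.~B.~Kelland, \emph{Spontaneous polarization of the eight-vertex model}, J. Phys. C \textbf{7} (1974), L403.
\bibitem{BM} V.~V.~Bazhanov and V.~V.~Mangazeev, \emph{The eight-vertex model and Painlev\'e VI}, J. Phys. A \textbf{39} (2006), 12235.
\bibitem{BL} C.~Birkenhake and H.~Lange, \emph{Complex abelian varieties}, second edition, Springer, 2004.
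\bibitem{BJMST} H.~Boos, M.~Jimbo, T.~Miwa, F.~Smirnov and Y.~Takeyama, \emph{Traces on the Sklyanin algebra and correlation functions of the eight-vertex model}, arXiv:hep-th/0504072.
\bibitem{BH} S.~Brasseur and C.~Hagendorf, \emph{Sum rules for the supersymmetric eight-vertex model}, arXiv:2009.14077.
\bibitem{Cantini} L.~Cantini, \emph{Finite size emptiness formation probability of the XXZ spin chain at $\Delta=-1/2$}, J. Phys. A \textbf{45} (2012), 135207.
\bibitem{DFZJ} P.~Di Francesco and P.~Zinn-Justin, \emph{Around the Razumov--Stroganov conjecture: proof of a multi-parameter sum rule}, Electron. J. Combin. \textbf{12} (2005), R6.
\bibitem{Dub} B.~Dubrovin, \emph{Geometry of 2D topological field theories}, Lecture Notes in Math. \textbf{1620}, Springer, 1996, 120--348.
\bibitem{FH} P.~Fendley and C.~Hagendorf, \emph{Exact and simple results for the XYZ and strongly interacting fermion chains}, arXiv:1006.0237.
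\bibitem{HL} C.~Hagendorf and J.~Li\'enardy, \emph{On the transfer matrix of the supersymmetric eight-vertex model. I. Periodic boundary conditions}, J. Stat. Mech. (2018), 033106, arXiv:1711.04397.
\bibitem{HR} C.~Hagendorf and H.~Rosengren, \emph{Nearest-neighbour correlation functions for the supersymmetric XYZ spin chain and Painlev\'e VI}, Comm. Math. Phys. \textbf{405} (2024), 97, arXiv:2208.13533.
\bibitem{JMS} M.~Jimbo, T.~Miwa and F.~Smirnov, \emph{Hidden Grassmann structure in the XXZ model III: introducing the Matsubara direction}, J. Phys. A \textbf{42} (2009), 304018.
\bibitem{KS} D.~Korotkin and H.~Samtleben, \emph{On the quantization of isomonodromic deformations on the torus}, Internat. J. Modern Phys. A \textbf{12} (1997), 2013.
\bibitem{LOZ} A.~Levin, M.~Olshanetsky and A.~Zotov, \emph{Painlev\'e VI, rigid tops and reflection equation}, Comm. Math. Phys. \textbf{268} (2006), 67.
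\bibitem{MT} J.~M.~Maillet and V.~Terras, \emph{On the quantum inverse scattering problem}, Nuclear Phys. B \textbf{575} (2000), 627.
\bibitem{NCC} B.~Nienhuis, M.~Campostrini and P.~Calabrese, \emph{Entanglement, combinatorics and finite-size effects in spin-chains}, arXiv:0808.2741.
\bibitem{RS} A.~V.~Razumov and Yu.~G.~Stroganov, \emph{A possible combinatorial point for XYZ-spin chain}, arXiv:0911.5030.
\bibitem{Ros} H.~Rosengren, \emph{Elliptic pfaffians and solvable lattice models}, arXiv:1605.02915.
\bibitem{Strog} Yu.~G.~Stroganov, \emph{The importance of being odd}, J. Phys. A \textbf{34} (2001), L179.
\bibitem{ZJ} P.~Zinn-Justin, \emph{Sum rule for the eight-vertex model on its combinatorial line}, arXiv:1202.4420.
\end{thebibliography}
\end{document}
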